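\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wt}[1]{\widetilde{#1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The Complexity of Minimum Cycles in Hedgegraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that deciding whether an edge-colored graph has a cycle with at most $k$ colors is W[1]-hard with parameter $k$. This problem, known as Hedge Minimum Cycle, therefore has no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm{W[1]}$, which answers a question of Fomin, Golovach, Korhonen, Lokshtanov, and Stamoulis. The reduction is deterministic and produces unweighted simple graphs of maximum degree three. Under the Exponential Time Hypothesis, it excludes running time $f(k)N^{o(\log k/\log\log k)}$ on graphs of size $N$. Thus the exponent of the known $N^{O(\log k)}$ algorithm is optimal up to a factor $O(\log\log k)$. The known approximation scheme is nearly optimal in the same sense, and there is no efficient polynomial-time approximation scheme unless $\mathrm{FPT}=\mathrm{W[1]}$. The proof charges a cycle for the distinct projections of its vertices onto a finite group, and uses color multiplicities to enforce constraints one level at a time. We also give a deterministic polynomial-time algorithm for Wide Family Hitting, a special case whose complexity the same authors left open.
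\end{abstract}

\section{Introduction}\label{sec:introduction}
\subsection{Background and related work}

Let the edges of a graph be partitioned into color classes, called \emph{hedges}. A hedge models a group of links that depend on one resource~\cite{Coudert}, and a subgraph pays once for each hedge that it meets. Hedge Cut asks for a cheapest cut, and Hedge Minimum Cycle asks for a cheapest cycle. With one edge per hedge, these are the minimum cut and girth problems. On planar graphs they are dual to each other.

Much is known about the cut problem. Ghaffari, Karger, and Panigrahi~\cite{GKP} obtained a randomized approximation scheme and a randomized quasi-polynomial-time algorithm; see~\cite{CCZ} for a recent polymatroidal treatment. Jaffke et al.~\cite{Jaffke} proved a quasi-polynomial lower bound under the Exponential Time Hypothesis (ETH). Fomin, Golovach, Korhonen, Lokshtanov, and Saurabh~\cite{FominCut} found a randomized fixed-parameter algorithm, with the number of hedges in the cut as the parameter.

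The cycle problem goes back to Broersma, Li, Woeginger, and Zhang~\cite{Broersma}, who stated without proof that it is NP-hard. Fomin, Golovach, Korhonen, Lokshtanov, and Stamoulis~\cite{FominCycle} made this unlikely. On a graph of size $N$, they find a $(1+\varepsilon)$-approximate cycle in time $N^{O(\log(1/\varepsilon))}$, and hence an optimal cycle of cost $k$ in time $N^{O(\log k)}$. Their method works for monotone submodular costs given by an oracle, and they proved matching query lower bounds in that model. The query bounds do not apply to explicitly listed hedges, and they asked whether Hedge Minimum Cycle can be solved in polynomial time. We show that the answer is negative unless $\mathrm{FPT}=\mathrm{W[1]}$. They also isolated a special case, Wide Family Hitting. For this case they gave a fixed-parameter algorithm, and a polynomial-time algorithm when the families have bounded size.

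Wang and Wang~\cite{WW} proved that weak partition connectivity of hedgegraphs is NP-hard. They express the objective through the number of distinct projections of the vertices, so that repeating a pattern costs nothing. They then repeat hedges with widely separated multiplicities, so that all light hedges together cannot make up for one error among the heavy ones. Our reduction for cycles resembles theirs in both respects, with many levels of multiplicities. No theorem of~\cite{WW} is needed in our proofs.

We use several classical tools. Our graphs are lifts of voltage graphs~\cite{GT}. Reducing a free matrix group modulo a prime follows Lipton and Zalcstein~\cite{LZ} and Margulis~\cite{Margulis}. Restoring a register by a commutator, so that all levels of a recursion can share it, comes from Ben-Or and Cleve~\cite{BC} and from catalytic computation~\cite{Catalytic,CM}.

\subsection{Main results}

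We write $\gamma(G)$ for the least number of hedges met by a cycle of $G$, and $N$ for the number of vertices and edges of $G$.

\begin{theorem}\label{thm:main}
Deciding whether $\gamma(G)\le k$ is W[1]-hard with parameter $k$, even when $G$ is an unweighted edge-colored simple graph of maximum degree three. Assuming ETH, this problem cannot be solved in time
\[
f(k)\,N^{o(\log k/\log\log k)}
\]
for any computable function $f$, nor in time $N^{o(\log\log N/\log\log\log N)}$.
\end{theorem}

Theorem~\ref{thm:main} separates cycles from cuts, which admit the fixed-parameter algorithm of~\cite{FominCut}. Together with the algorithm of~\cite{FominCycle}, it shows under ETH that Hedge Minimum Cycle is neither in P nor NP-hard.

In the reduction, each vertex has a coordinate in a finite group, called its state. Certain edges assert values of variables, and the variables are divided into $t$ levels. Let $Z(C)$ be the set of states on a cycle $C$, and let $S_\ell(C)$ be the set of its assertions at level $\ell$. The number of hedges on $C$ is
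\begin{equation}\label{eq:cost}
|Z(C)|+\sum_{\ell=1}^t\omega_\ell\,|S_\ell(C)|,
\end{equation}
where the multiplicities $\omega_\ell$ decrease geometrically. A satisfying assignment gives a cycle that may be long but has few states. A cycle that does not describe a satisfying assignment has too many assertions at some level or too many states.

The same reduction limits approximation schemes. Unless $\mathrm{FPT}=\mathrm{W[1]}$, there is no efficient polynomial-time approximation scheme (EPTAS). Under ETH, the exponent $O(\log(1/\varepsilon))$ of~\cite{FominCycle} is optimal up to a factor $O(\log\log(1/\varepsilon))$.

Wide Family Hitting behaves differently. A family of sets is \emph{$k$-wide} if the union of any two distinct members has more than $k$ elements. Given $k$-wide families $\cF_1,\ldots,\cF_m$, the task is to select one member of each so that the union has at most $k$ elements. We prove that there are at most
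\[
1+k\sum_{i=1}^m\binom{|\cF_i|}{2}
\]
such selections, and we list them in deterministic polynomial time.

\subsection{Organization}

Section~\ref{sec:definitions} fixes the notation and proves two lemmas on lifts. Section~\ref{sec:hardness} contains the reduction and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:exact} solves Wide Family Hitting and the corresponding class of graphs. Section~\ref{sec:approximation} treats approximation schemes, and Section~\ref{sec:conclusion} lists open questions.

\section{Definitions and lifts of voltage graphs}\label{sec:definitions}

Our hard instances are lifts of graphs whose edges are labeled by pairs of words. This section explains how the labels restrict the cycles of a lift.

\subsection{Definitions and input conventions}

The input is an undirected graph with one color on each edge. All vertices, edges, and colors are listed explicitly. The \emph{cost} of a cycle is the number of distinct colors on it, and $\gamma(G)=\infty$ if $G$ is a forest. Auxiliary graphs may have parallel edges but have no loops. Two parallel edges form a cycle. We write $[q]=\{1,\ldots,q\}$.

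It is convenient to give an edge a nonempty set of colors. Such an edge stands for a path with one edge of each color in the set. This subdivision preserves the cycles and their costs. It also preserves simplicity and a degree bound of three.

We use three standard facts. Deciding whether a $q$-vertex graph has a clique of size $\kappa$ is W[1]-hard with parameter $\kappa$~\cite{DF}. Under ETH, this problem has no $f(\kappa)q^{o(\kappa)}$-time algorithm for any computable $f$~\cite{CHKX}. Under ETH, 3-Coloring on $\nu$ vertices has no $2^{o(\nu)}$-time algorithm~\cite{IPZ}.

\subsection{Voltage graphs and their lifts}

Let $F$ be a free group on a finite set of \emph{letters}. A \emph{symbol} is a letter or its inverse. We represent elements of $F$ by reduced words, in which no symbol is followed by its inverse.

A \emph{voltage graph} assigns an element of $F\times F$ to each direction of each edge, with opposite directions receiving inverse elements. The voltage of a walk is the product of the voltages of its steps. When a word $w\in F$ is used as a voltage, it stands for $(w,w)$.

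Let $\varphi:F\to\SL_2(\mathbb F_p)$ be a homomorphism, and apply it coordinatewise to $F\times F$. Put $\Gamma=\SL_2(\mathbb F_p)^2$. The \emph{lift} $\wt H$ of a voltage graph $H$ has vertex set $V(H)\times\Gamma$. An edge from $u$ to $v$ with voltage $w$ gives one edge from $(u,z)$ to $(v,z\varphi(w))$ for each $z\in\Gamma$. We call $z$ the \emph{state} of $(u,z)$. For $Z\subseteq\Gamma$, let $\wt H[Z]$ be the subgraph induced by the vertices with state in $Z$.

The edges at $(u,z)$ correspond bijectively to the edges at $u$. Hence lifting preserves degrees, and the lift of a simple graph is simple. The lift of a tree consists of $|\Gamma|$ disjoint copies of that tree.

For $i\in\{1,2\}$, we call $H$ \emph{folded in coordinate $i$} if every edge has a nonempty word in that coordinate, and the words on distinct edges leaving a vertex begin with different symbols.

\begin{lemma}\label{lem:folded}
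Suppose that $H$ is folded in coordinate $i$ and that $\wt H[Z]$ contains a cycle. Then $H$ has a walk with at most $|V(H)|\,|Z|$ edges whose words in coordinate $i$ concatenate to a nonempty reduced word in the kernel of $\varphi$.
\end{lemma}
\begin{proof}
The cycle has at most $|V(H)|\,|Z|$ edges. Project it to a walk in $H$. The cycle returns to its initial state, so $\varphi$ maps both coordinates of the voltage of this walk to the identity.

Consecutive edges of the cycle are distinct and meet at a vertex, so they project to distinct edges $e,e'$ at a vertex $v$. Cancellation between their words would mean that $e$ and $e'$, both read away from $v$, begin with the same symbol. This is excluded because $H$ is folded.
\end{proof}

\subsection{A small finite quotient}

The following standard argument keeps a prescribed list of words out of the kernel; compare~\cite{LZ}.

\begin{lemma}\label{lem:prime}
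Let $F$ have $r$ letters. Given $s\ge1$ nonempty reduced words of length at most $\Lambda$, one can compute a prime $p=O(s\Lambda\log(r+1))$ and a homomorphism $\varphi:F\to\SL_2(\mathbb F_p)$ whose kernel contains none of them. The computation is deterministic and takes time $\poly(r,s,\Lambda)$.
\end{lemma}
\begin{proof}
By Sanov's theorem~\cite{Sanov}, the integer matrices
\[
P=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
freely generate a free group. Hence so do the conjugates
\[
P^jQP^{-j}=\begin{pmatrix}1+4j&-8j^2\\2&1-4j\end{pmatrix}\qquad(j\in[r]).
\]
Send the $j$th letter to the $j$th conjugate. Each given word then becomes a matrix $W\ne I$ with entries of absolute value at most $(16r^2)^\Lambda$.

Choose a nonzero entry of $W-I$ for each word, and let $\Pi$ be the product of these integers. Then $\log|\Pi|=O(s\Lambda\log(r+1))$. By Chebyshev's estimate, the product of the primes up to $x$ is $2^{\Omega(x)}$. Thus some prime $p=O(1+\log|\Pi|)$ does not divide $\Pi$. Find the least such prime by trial division, and reduce the matrices modulo $p$.
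\end{proof}

\section{W[1]-hardness and running-time lower bounds}\label{sec:hardness}

We reduce from a system of binary constraints on $t^2$ variables, where $t\ge2$. The variables form a set $X$ and take values in $[q]$, where $q\ge2$. Every ordered pair $(x,x')\in X^2$ has a nonempty relation $R_{xx'}\subseteq[q]^2$. We assume that $R_{x'x}$ is the transpose of $R_{xx'}$ and that $R_{xx}$ is contained in the diagonal. A \emph{solution} is a map $\alpha:X\to[q]$ such that $(\alpha(x),\alpha(x'))\in R_{xx'}$ for all $x,x'$.

There are $q^{t^2}$ assignments. We encode them in a graph whose size depends on $q$ only through a factor $q^{O(t)}$.

\subsection{The reduction construction}

Divide $X$ into \emph{levels} $X_1,\ldots,X_t$ of size $t$. A \emph{tag of level $\ell$} is a pair $(x,a)\in X_\ell\times[q]$; it asserts that $x$ has value $a$. A \emph{test of level $\ell$} is a pair
\[
\tau=(x,x'),\qquad x\in X_\ell,\quad x'\in X_1\cup\cdots\cup X_\ell.
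\]
There are at most $t^3$ tests of each level, including $(x,x)$ for every variable $x$ of that level. A \emph{choice} for $\tau$ is a pair $(a,a')\in R_{xx'}$. Its tags are $(x,a)$ and $(x',a')$.

The letters of $F$ are $c_1,c_2,c_3,d$, together with $g_{\tau,a,a'}$ for every test $\tau$ and all $a,a'\in[q]$. The letter $g_{\tau,a,a'}$ has the level of $\tau$ and \emph{mentions} the values $a$ and $a'$. To a choice $(a,a')$ for a test $\tau=(x,x')$ of level $\ell$, assign the letter
\begin{equation}\label{eq:letter}
\begin{cases}
g_{\tau,a,a'}&\text{if }x'\in X_\ell,\\
g_{\tau,a,a}&\text{otherwise.}
\end{cases}
\end{equation}
Thus the letter of a choice mentions only the values in its tags of level $\ell$.

\paragraph{The gadget for one level.}
We define a voltage graph $K_\ell$ with two terminals. Order the tests of level $\ell$ arbitrarily. For each test, take a left and a right rooted tree, with at most two children per vertex and $O(q^2)$ vertices. The leaves of each tree are indexed by the choices for the test. For each choice, join its left leaf to its right leaf by a \emph{choice edge}. Its voltage in this direction is the letter~\eqref{eq:letter}, and it carries the tags of the choice.

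Join the right root of each test to the left root of the next. Add a source terminal adjacent to the first left root and a sink terminal adjacent to the last right root. All edges other than choice edges are called \emph{links} and have voltage $1$.

The graph $K_\ell$ is simple, has maximum degree at most three, and has $O(t^3q^2)$ edges. Its links form a spanning forest with at most $t^3+1$ components. These components lie in a row, and the choice edges of each test join two consecutive components. Each terminal and each end of a choice edge meets exactly one link. Orient the links arbitrarily, and give each a \emph{type} in $\{1,2,3\}$ so that links at a common vertex have different types. This is possible in a forest of maximum degree three.

\paragraph{Nesting the levels.}
Put $\delta_1=(d,1)$ and $\delta_2=(1,d)$. For every $w\in F\times F$, the element $w\delta_1w^{-1}$ has trivial second coordinate and therefore commutes with $\delta_2$. Hence
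\begin{equation}\label{eq:commutator}
w\,\delta_1\,w^{-1}\,\delta_2\,w\,\delta_1^{-1}\,w^{-1}\,\delta_2^{-1}=1.
\end{equation}

Write $\langle w\rangle$ for a single edge of voltage $w$, and $K_\ell^{-1}$ for a copy of $K_\ell$ entered at its sink and left at its source. To \emph{expand} a link of type $j$ from $u$ to $v$ at level $\ell$, replace it by the following series composition from $u$ to $v$:
\begin{equation}\label{eq:expansion}
\langle c_j\rangle,\quad K_\ell,\quad\langle\delta_1\rangle,\quad K_\ell^{-1},\quad\langle\delta_2\rangle,\quad K_\ell,\quad\langle\delta_1^{-1}\rangle,\quad K_\ell^{-1},\quad\langle\delta_2^{-1}c_j^{-1}\rangle.
\end{equation}
The first and last edges are \emph{end edges} of type $j$. The other three single edges are \emph{middle edges}. The \emph{positive direction} of an end edge leads away from $u$ or $v$. In this direction, its word in either coordinate is $c_j$ or $c_jd$.

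Let $B_{t+1}$ be a triangle of oriented links of types $1,2,3$. For $\ell=t,t-1,\ldots,1$, obtain $B_\ell$ by expanding every link of $B_{\ell+1}$ at level $\ell$. The links of $B_\ell$ are those in its copies of $K_\ell$. Every $B_\ell$ is simple and has maximum degree at most three.

\paragraph{Multiplicities and the lift.}
Set
\[
M=(3t)^{3t},\qquad\omega_\ell=(M+1)(t+1)^{t-\ell},\qquad k=(M+1)(t+1)^t-1,\qquad\Lambda=10t^3k.
\]
Summing a geometric series gives
\begin{equation}\label{eq:budget}
k=M+t\sum_{j=1}^t\omega_j,\qquad k-t\sum_{j<\ell}\omega_j=(t+1)\omega_\ell-1\quad(\ell\in[t]).
\end{equation}
The budget $k$ thus pays for $M$ states and $t$ tags of every level. Once the levels below $\ell$ have been paid for, no saving on later levels or on states can pay for $t+1$ tags of level $\ell$.

Call a nonempty reduced word \emph{protected} if its length is at most $\Lambda$ and its letters together mention at most $t+2$ values. Apply Lemma~\ref{lem:prime} to the list of protected words. All lifts below use the resulting homomorphism $\varphi$.

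Introduce one color for each state and $\omega_\ell$ colors for each tag of level $\ell$. Give every edge of $\wt B_1$ the colors of the states of its ends. If it lies over a choice edge, give it also all colors of the tags of that edge. Let $G$ be the edge-colored graph obtained by subdivision. It is simple and has maximum degree at most three. A cycle $C$ of $\wt B_1$ has the cost~\eqref{eq:cost}, where $S_\ell(C)$ is its set of tags of level $\ell$.

\subsection{Cycles within the budget}

Fix a set $S$ of tags. A choice \emph{survives} if all its tags belong to $S$. Let $K_\ell^S$ and $B_\ell^S$ be obtained by deleting the edges of all other choices. The first lemma covers the case in which $S$ passes the tests of a level unambiguously.

\begin{lemma}\label{lem:transparent}
Suppose that each test of level $\ell$ has exactly one surviving choice. Then $\wt{B_\ell^S}$ is obtained from $\wt{B_{\ell+1}^S}$ by replacing every lifted link by a tree that contains its two ends and otherwise has new vertices. Moreover, there is a set $Y_\ell\subseteq\Gamma$, with $1\in Y_\ell$ and $|Y_\ell|\le(3t)^3$, such that the following holds. If the ends of a lifted link have state $z$, then every state on the path between them in its replacement tree lies in $zY_\ell$.
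\end{lemma}
\begin{proof}
Consecutive components of the link forest of $K_\ell$ are joined by exactly one surviving edge, so $K_\ell^S$ is a tree. Let $w$ be the voltage of its path from source to sink. The surviving part of the expansion of a link $uv$ is also a tree. By~\eqref{eq:commutator} and~\eqref{eq:expansion}, its path from $u$ to $v$ has voltage $c_j\cdot1\cdot c_j^{-1}=1$. Its lift therefore consists of disjoint trees, one containing $(u,z)$ and $(v,z)$ for each $z\in\Gamma$. This proves the first assertion.

The sequence of voltages along this path depends only on the type $j$. At most $4t^3+5$ of its edges are not links, so its initial segments have at most $4t^3+6$ different voltages. Let $Y_\ell$ consist of their images under $\varphi$, for all three types. Then $1\in Y_\ell$ and $|Y_\ell|\le12t^3+18\le(3t)^3$.
\end{proof}

To handle a failed test, we need to know how the copies of $K_\ell$ are joined. For $\ell\in[t]$, consider the subgraph of $B_\ell$ formed by the edges outside these copies. We call its components \emph{connectors}.

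\begin{lemma}\label{lem:connectors}
Every connector of $B_\ell$ is a tree with at most $3t+1$ vertices and at most three leaves. It meets the copies of $K_\ell$ exactly in its leaves, which are terminals, and every terminal is such a leaf. A connector is folded in some coordinate. It contains at most one choice edge, and that edge has level greater than $\ell$.
\end{lemma}
\begin{proof}
We use downward induction on $\ell$, regarding $B_{t+1}$ as having no connectors. Each connector of $B_\ell$ arises in one of four ways.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item A new middle edge is a connector by itself.
\item A vertex of $B_{\ell+1}$ that meets only links becomes the center of a star with two or three end edges of different types.
\item A choice edge of level $\ell+1$ receives one end edge at each end.
\item A connector of $B_{\ell+1}$ receives one end edge at each leaf.
\end{enumerate}
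In each case, the leaves are terminals of new copies of $K_\ell$, and all these terminals occur. Thus a connector consists of a center and at most three legs. The center is a middle edge, a vertex, or a choice edge. A leg is a path of at most $t$ end edges whose positive directions lead away from the center. This proves every assertion except foldedness.

If the center is a middle edge, choose the coordinate in which its word is $d^{\pm1}$. Otherwise, choose either coordinate. Every edge of the connector now has a nonempty word. At an internal vertex of a leg, one outgoing word begins with some $c_j$, and the other begins with $d^{-1}$ or some $c_{j'}^{-1}$. At an end of a central edge, a leg begins with some $c_j$, whereas the central edge uses a different letter. At a central vertex, the legs begin with distinct letters among $c_1,c_2,c_3$.
\end{proof}

\begin{lemma}\label{lem:blocked}
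Suppose that $S$ contains exactly one tag for each variable of level less than $\ell$, and at most $t$ tags of level $\ell$. If some test of level $\ell$ has no surviving choice, then $\wt{B_\ell^S}[Z]$ is a forest for every $Z\subseteq\Gamma$ with $|Z|\le k$.
\end{lemma}
\begin{proof}
Suppose that there is a cycle, and let $H$ be the component of $B_\ell^S$ over which it lies. The failed test separates the terminals within every copy of $K_\ell^S$. A path between different connectors would have to cross such a copy from one terminal to the other. Hence $H$ meets at most one connector and at most three copies of $K_\ell$.

Contract the links of $H$ to obtain a loopless voltage graph $H'$. By Lemma~\ref{lem:connectors},
\[
|V(H')|\le3(t^3+1)+3t+1\le5t^3.
\]
The lifted links form a forest and do not change the state. Contracting them in $\wt H[Z]$ gives $\wt{H'}[Z]$. Contraction of a forest preserves the dimension of the cycle space, so $\wt{H'}[Z]$ contains a cycle.

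Choose a coordinate in which the connector is folded, or either coordinate if $H$ meets no connector. We claim that $H'$ is folded in this coordinate. Only the vertices obtained from link components need checking. Such a vertex meets at most one connector edge, and that edge has no letter of level $\ell$. Its other edges are choice edges in a single copy of $K_\ell$. Choices for different tests have different letters. Two distinct surviving choices for one test agree on any variable of level less than $\ell$, since that variable has only one tag in $S$. They therefore differ on a variable of level $\ell$, and have different letters by~\eqref{eq:letter}. This proves the claim.

Every edge has a word of length at most two. Lemma~\ref{lem:folded} now gives a nonempty reduced word in the kernel of $\varphi$, of length at most $2\cdot5t^3k=\Lambda$. Its letters of level $\ell$ mention only values from the at most $t$ tags of that level in $S$. The possible choice edge in the connector contributes at most two more values. The word is therefore protected, contrary to the choice of $\varphi$.
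\end{proof}

\begin{theorem}[Constraint encoding]\label{thm:encoding}
The constraint system has a solution if and only if $\gamma(G)\le k$. Here $k=t^{\Theta(t)}$, and $G$ can be constructed deterministically in time $2^{t^{O(t)}}q^{O(t)}$.
\end{theorem}
\begin{proof}
Let $\alpha$ be a solution, and put $S=\{(x,\alpha(x)):x\in X\}$. Every test has exactly one surviving choice. Begin with the triangle of $\wt B_{t+1}$ whose vertices have state $1$. For $\ell=t,\ldots,1$, replace each lifted link on the current cycle by the path supplied by Lemma~\ref{lem:transparent}. The result is a cycle of $\wt{B_1^S}$ whose states lie in $Y_tY_{t-1}\cdots Y_1$. It has at most $(3t)^{3t}=M$ states and at most $t$ tags of each level. By~\eqref{eq:cost} and~\eqref{eq:budget}, its cost is at most $k$.

Conversely, take a cycle of cost at most $k$. Let $S$ be its set of tags and $Z$ its set of states, so $|Z|\le k$. We prove the following statements for $\ell=1,\ldots,t+1$.
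\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The graph $\wt{B_\ell^S}[Z]$ contains a cycle.
\item Every variable of level less than $\ell$ has exactly one tag in $S$, and every test of level less than $\ell$ has a surviving choice.
\end{enumerate}
Both hold for $\ell=1$. Assume that they hold for some $\ell\le t$. By (b), the tags of smaller levels cost $t\sum_{j<\ell}\omega_j$. The second identity in~\eqref{eq:budget} shows that $S$ has at most $t$ tags of level $\ell$. By (a) and Lemma~\ref{lem:blocked}, every test of level $\ell$ has a surviving choice.

In particular, the tests $(x,x)$ give each of the $t$ variables in $X_\ell$ at least one tag in $S$. Each therefore has exactly one, which proves (b) for $\ell+1$. Every test of level $\ell$ now has exactly one surviving choice, so Lemma~\ref{lem:transparent} applies. The cycle in (a) cannot lie within one replacement tree. If it uses an edge of such a tree, its edges in that tree form the path between the two ends of the lifted link. Replacing these paths by the lifted links gives a cycle of $\wt{B_{\ell+1}^S}$ on a subset of the same vertices. This proves (a) for $\ell+1$.

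For $\ell=t+1$, statement (b) says that $S$ describes an assignment passing every test. Every pair of variables is a test in at least one order, so this assignment is a solution.

It remains to bound the construction time. We have $k,\Lambda=t^{\Theta(t)}$, and $F$ has at most $t^4q^2+4$ letters. To list the protected words, choose $t+2$ values, with repetition, and list the reduced words of length at most $\Lambda$ that mention no other value. Each such list uses at most $t^4(t+2)^2+4$ letters. Hence there are at most $2^{t^{O(t)}}q^{t+2}$ protected words. By Lemma~\ref{lem:prime}, both the time to find $\varphi$ and the number $|\Gamma|\le p^6$ of states are at most $2^{t^{O(t)}}q^{O(t)}$.

Each of the $t$ expansions multiplies the number of edges by $O(t^3q^2)$. Lifting multiplies it by $|\Gamma|$, and subdivision by at most $2+2\omega_1$. These operations take time polynomial in their output size, which gives the stated bound.
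\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a Clique instance with parameter $\kappa\ge2$ and at least one edge, and put $t=\lceil\sqrt\kappa\rceil$. After adding $t^2-\kappa$ universal vertices, we seek a clique of size $t^2$ in a graph with vertex set $[q]$. Let $R_{xx}$ be the diagonal, and let $R_{xx'}$ be the adjacency relation for $x\ne x'$. The solutions are exactly the ordered cliques of size $t^2$. Theorem~\ref{thm:encoding} is then a parameterized reduction, which proves W[1]-hardness.

Since $k=t^{\Theta(t)}$, we have $\log k/\log\log k=\Theta(t)$. An algorithm with running time $f(k)N^{o(\log k/\log\log k)}$ would solve Clique in time
\[
f'(t)\,q^{O(t)}\bigl(q^{O(t)}\bigr)^{o(t)}=f'(t)\,q^{o(\kappa)}
\]
for a computable function $f'$. This contradicts ETH.

For the last assertion, take a 3-Coloring instance on $\nu$ vertices. Put $t=\lfloor c\log\nu/\log\log\nu\rfloor$, where $c>0$ is small enough that the term $t^{O(t)}$ in Theorem~\ref{thm:encoding} is at most $\sqrt\nu$ for large $\nu$. After adding isolated vertices, divide the graph into $t^2$ groups of size $\lceil\nu/t^2\rceil$. Each group is a variable whose values are its $q=3^{\lceil\nu/t^2\rceil}$ color assignments. The relations require a proper coloring on each group and each pair of groups. If a relation is empty, reject.

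The construction time and $N$ are now at most $2^{O(\nu/t)}$. In particular, $\log\log N/\log\log\log N=O(t)$. An algorithm with running time $N^{o(\log\log N/\log\log\log N)}$ would solve 3-Coloring in time $2^{o(\nu)}$, again contradicting ETH.
\end{proof}

\section{Polynomial time for wide families}\label{sec:exact}

Wide Family Hitting arises from a cycle whose edges have been replaced by bundles of parallel paths. We show that this case has few feasible solutions. The approximation scheme of~\cite{WW} recovers an optimum by sampling hedges that lower its score. In the same spirit, we average over the colors that a solution avoids. The resulting count of pairs resembles the proof of the Johnson bound~\cite{Johnson}.

\subsection{The number of feasible selections}

Let $k\ge0$ be an integer, and let $\cF_1,\ldots,\cF_m$ be $k$-wide families of subsets of a finite set $U$. A \emph{selection} is a tuple $(A_1,\ldots,A_m)$ with $A_i\in\cF_i$. It is \emph{feasible} if $|A_1\cup\cdots\cup A_m|\le k$.

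\begin{theorem}\label{thm:wide}
There are at most $1+k\Phi$ feasible selections, where $\Phi=\sum_{i=1}^m\binom{|\cF_i|}2$. All of them can be listed in deterministic polynomial time.
\end{theorem}
\begin{proof}
Let $D$ be the number of feasible selections. We use induction on $|U|$, allowing empty families. If $\Phi=0$, each family has at most one member, so $D\le1$. Suppose that $\Phi\ge1$. Wideness then gives $r=|U|-k\ge1$.

For $u\in U$, delete from every family all sets containing $u$. The remaining families are $k$-wide and lie in $U\setminus\{u\}$. Let $D_u$ and $\Phi_u$ be the corresponding quantities, so $D_u\le1+k\Phi_u$ by induction.

The union of a feasible selection misses at least $r$ elements of $U$. The union of two distinct members of one family misses at most $r-1$. Counting these incidences gives
\[
rD\le\sum_{u\in U}D_u,\qquad\sum_{u\in U}\Phi_u\le(r-1)\Phi.
\]
Consequently,
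\[
rD\le|U|+k(r-1)\Phi=r+k+k(r-1)\Phi\le r(1+k\Phi),
\]
where the last step uses $\Phi\ge1$. This proves the bound.

Algorithm~\ref{alg:wide} lists the selections. Every prefix of a feasible selection is feasible, so $L_i$ is exactly the set of feasible selections for $\cF_1,\ldots,\cF_i$. The bound applies to these $i$ families and gives $|L_i|\le1+k\Phi$. Since $\Phi=0$ or $k<|U|$, this is polynomial in the input size.
\end{proof}

\begin{algorithm}[!htb]
\caption{Listing the solutions of Wide Family Hitting}\label{alg:wide}
\small
\begin{algorithmic}[1]
\Require An integer $k\ge0$ and $k$-wide families $\cF_1,\ldots,\cF_m$
\Ensure All feasible selections
\State Let $L_0$ contain only the empty tuple
\For{$i=1,\ldots,m$}
\State Extend every tuple in $L_{i-1}$ by every member of $\cF_i$
\State Let $L_i$ consist of the extensions whose union has at most $k$ elements
\EndFor
\State \Return $L_m$
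\end{algorithmic}
\end{algorithm}

No polynomial in $\Phi$ alone bounds the number of feasible selections. For example, take $U=\{0,1\}^m$ and $k=2^m-1$, and let $\cF_i$ consist of the two halves of $U$ determined by coordinate $i$. Then $\Phi=m$, and all $2^m$ selections are feasible.

\subsection{Graphs formed from parallel paths}

\begin{corollary}\label{cor:bundles}
Let $H$ be a simple graph whose cycle space has dimension $c$. Suppose that an edge-colored graph $G$ is obtained by replacing each edge of $H$ by a nonempty bundle of internally disjoint paths. Given this representation, $\gamma(G)$ can be computed deterministically in time $2^c\poly(N)$.
\end{corollary}
\begin{proof}
It suffices to decide whether $\gamma(G)\le k$ for each $k\le N$. A cycle of $G$ either consists of two paths in one bundle, or follows a cycle of $H$ and uses one path from each bundle on it. Check all cycles of the first kind directly. If none has cost at most $k$, the color sets of the paths in each bundle form a $k$-wide family. Enumerate the at most $2^c$ cycles of $H$ from a basis of its cycle space, and apply Theorem~\ref{thm:wide} to each.
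\end{proof}

\section{Lower bounds for approximation schemes}\label{sec:approximation}

An EPTAS returns a cycle of cost at most $(1+\varepsilon)\gamma(G)$ in time $f(1/\varepsilon)\poly(N)$, where $f$ is computable. In our reduction the budget depends only on $t$, so the required accuracy does not depend on $q$.

\begin{corollary}[No EPTAS]\label{cor:eptas}
Hedge Minimum Cycle has no deterministic EPTAS unless $\mathrm{FPT}=\mathrm{W[1]}$. Assuming ETH, it has no deterministic approximation scheme with running time
\[
f(1/\varepsilon)\,N^{o(\log(1/\varepsilon)/\log\log(1/\varepsilon))}
\]
for any computable $f$. Both statements hold on simple graphs of maximum degree three.
\end{corollary}
\begin{proof}
Given a graph $G$ that is not a forest and an integer $k\ge1$, run the scheme with $\varepsilon=1/(2k)$. If $\gamma(G)\le k$, the returned cycle has cost at most $k+1/2$, and hence at most $k$. Otherwise, every cycle costs more than $k$. The scheme therefore decides whether $\gamma(G)\le k$, and Theorem~\ref{thm:main} gives both conclusions.
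\end{proof}

\section{Conclusions and open questions}\label{sec:conclusion}

Hedge Minimum Cycle is W[1]-hard, so the polynomial-time algorithm asked for in~\cite{FominCycle} does not exist unless $\mathrm{FPT}=\mathrm{W[1]}$. Under ETH, the exact algorithm and the approximation scheme of that paper have nearly optimal exponents, as functions of $k$ and $\varepsilon$, even for explicitly listed hedges. The special case of Wide Family Hitting is in P.

We leave three questions open. First, is the best exponent in a running time $f(k)N^{g(k)}$ of order $\log k$, of order $\log k/\log\log k$, or between the two? Second, our lower bound in terms of $N$ alone is superpolynomial but far below $N^{O(\log N)}$. Can it be raised to $N^{(\log N)^{\Omega(1)}}$? Third, on planar graphs the problem has a randomized fixed-parameter algorithm, by duality and~\cite{FominCut}. Can the counting argument of Theorem~\ref{thm:wide} be extended to give polynomial time there?

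\begin{thebibliography}{99}
\small
\bibitem{BC} M. Ben-Or and R. Cleve. Computing algebraic formulas using a constant number of registers. \emph{SIAM J. Comput.} 21:54--58, 1992.
\bibitem{Broersma} H. Broersma, X. Li, G. Woeginger, and S. Zhang. Paths and cycles in colored graphs. \emph{Australas. J. Combin.} 31:299--311, 2005.
\bibitem{Catalytic} H. Buhrman, R. Cleve, M. Kouck\'y, B. Loff, and F. Speelman. Computing with a full memory: catalytic space. In \emph{Proc. STOC}, 2014.
\bibitem{CCZ} K. Chandrasekaran, C. Chekuri, and W. Zhu. A polymatroidal perspective on random contraction. arXiv:2609.04521, 2026.
\bibitem{CHKX} J. Chen, X. Huang, I. A. Kanj, and G. Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. System Sci.} 72:1346--1367, 2006.
\bibitem{CM} J. Cook and I. Mertz. Tree evaluation is in space $O(\log n\cdot\log\log n)$. In \emph{Proc. STOC}, 2024.
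\bibitem{Coudert} D. Coudert, P. Datta, S. P\'erennes, H. Rivano, and M.-E. Voge. Shared risk resource group: complexity and approximability issues. \emph{Parallel Process. Lett.} 17:169--184, 2007.
\bibitem{DF} R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: on completeness for W[1]. \emph{Theoret. Comput. Sci.} 141:109--131, 1995.
\bibitem{FominCut} F. V. Fomin, P. A. Golovach, T. Korhonen, D. Lokshtanov, and S. Saurabh. Fixed-parameter tractability of hedge cut. In \emph{Proc. SODA}, 2025. arXiv:2410.17641.
\bibitem{FominCycle} F. V. Fomin, P. A. Golovach, T. Korhonen, D. Lokshtanov, and G. Stamoulis. Shortest cycles with monotone submodular costs. \emph{ACM Trans. Algorithms} 20(1), 2024. Preliminary version in \emph{Proc. SODA}, 2023.
\bibitem{GKP} M. Ghaffari, D. R. Karger, and D. Panigrahi. Random contractions and sampling for hypergraph and hedge connectivity. In \emph{Proc. SODA}, 2017.
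\bibitem{GT} J. L. Gross and T. W. Tucker. \emph{Topological Graph Theory}. Wiley, 1987.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63:512--530, 2001.
\bibitem{Jaffke} L. Jaffke, P. T. Lima, T. Masa\v r\'ik, M. Pilipczuk, and U. S. Souza. A tight quasi-polynomial bound for Global Label Min-Cut. In \emph{Proc. SODA}, 2023.
\bibitem{Johnson} S. M. Johnson. A new upper bound for error-correcting codes. \emph{IRE Trans. Inform. Theory} 8:203--207, 1962.
\bibitem{LZ} R. J. Lipton and Y. Zalcstein. Word problems solvable in logspace. \emph{J. ACM} 24:522--526, 1977.
\bibitem{Margulis} G. A. Margulis. Explicit constructions of graphs without short cycles and low density codes. \emph{Combinatorica} 2:71--78, 1982.
\bibitem{Sanov} I. N. Sanov. A property of a representation of a free group. \emph{Dokl. Akad. Nauk SSSR} 57:657--659, 1947.
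\bibitem{WW} Y. Wang and W. Wang. The complexity of weak partition connectivity in hedgegraphs. arXiv:2609.14932, 2026.
\end{thebibliography}

\end{document}
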